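\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newcommand\sss{\subsubsection}
\newcommand\cA{\mathcal A}\newcommand\cH{\mathcal H}\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}\newcommand\cP{\mathcal P}
\newcommand\cU{\mathcal U}
\newcommand\fa{\mathfrak a}\newcommand\fc{\mathfrak c}\newcommand\fg{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\Gm{\mathbb G_m}
\newcommand\tA{\widetilde{\mathcal A}}
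\newcommand\rH{\mathrm H}
\newcommand\Car{\mathsf C}
\DeclareMathOperator\Fr{Fr}\DeclareMathOperator\Frob{Frob}
\DeclareMathOperator\Gr{Gr}\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Lie{Lie}\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Bun{Bun}

\title[The Cartier operator on Higgs moduli]{The Cartier operator on the cohomology of moduli of $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group and $X$ a pointed curve in large characteristic $p$. The Cartier transform defines a ring automorphism of the $\ell$-adic cohomology of the moduli stack of stable parabolic $G$-Higgs bundles on $X$. We prove that it acts on the $j$-th graded piece of the perverse filtration by $p^j$ times an operator of bounded finite order. Jakob and Yun showed that the Frobenius of the curve, acting on this cohomology, counts absolutely indecomposable $G$-bundles. We deduce that the Lefschetz numbers of suitable powers of the Cartier operator are values of the $E$-polynomial of the $G$-character variety. We also obtain multiplicative splittings of the perverse filtration, both globally and on Hitchin fibers with generic residues.
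\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two counting problems}
Let $G$ be a split semisimple group and $k=\overline{\mathbb F}_p$. Let $X$ be a smooth projective connected curve of genus $g$ over $k$, and $D\subset X$ a set of $n\ge1$ points with $2g-2+n>0$. Let $M$ be the stack of stable $G$-Higgs bundles with Borel reductions and nilpotent residues along $D$, for small generic weights $\theta$. It is a smooth Deligne--Mumford stack of dimension $2d$, where
\[ d=(g-1)\dim G+n\dim G/B. \]

Two counts over finite fields are attached to $M$. In the first, the finite field is a field of definition of the curve. Jakob and Yun \cite{JY} prove that, for $n=1$, the trace of Frobenius on the sign-isotypic part of $\rH^*_c(M)$ is a power of $q$ times the number of absolutely indecomposable $G$-bundles on $X$. This extends a theorem of Schiffmann \cite{Sch}.

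In the second, the finite field is a field of coefficients. One counts $G(\mathbb F_Q)$-local systems on a topological surface, that is, points of a character variety. This was done by Hausel and Rodriguez-Villegas \cite{HRV} for $\mathrm{GL}_r$, and in \cite{KNWG} for groups with connected center.

The second count uses the Betti algebraic structure, which has no evident relation to the curve $X/k$. The purpose of this paper is to recover it from a second Frobenius operator on $\rH^*(M)$, constructed from the geometry of $X$ in characteristic $p$.

\subsection{The main results}
Let $M_{\rm dR}$ be the corresponding stack of logarithmic connections. Deforming connections to Higgs fields identifies $\rH^*(M_{\rm dR})$ with $\rH^*(M)$. Let $\cN\subset M$ be the global nilpotent cone, and $\cN_{\rm dR}\subset M_{\rm dR}$ the locus of nilpotent $p$-curvature. The Cartier transform identifies $\cN_{\rm dR}$ with the Frobenius twist $\cN'$ of $\cN$. The \emph{Cartier operator} is the ring homomorphism
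\begin{equation}\label{defC}
\Car:\rH^*(M)\cong \rH^*(M_{\rm dR})\to \rH^*(\cN_{\rm dR})\cong \rH^*(\cN')
\xrightarrow{\Fr^*}\rH^*(\cN)\cong \rH^*(M).
\end{equation}
It depends on no choices (\S\ref{ss:defC}).

Let $P_0\subset\dots\subset P_{2d}$ be the perverse filtration of $\rH^*(M)$ defined by the Hitchin map. Let $W$ be the Weyl group, and put $e=2\cdot\#(\mathbb Z/\#W)^\times$.

\begin{theorem}\label{th:main}
Suppose $p$ is large with respect to $G$, $g$, $n$ and $\ell$. Then $\Car$ preserves the perverse filtration, and
\[ \Car^{e}=p^{ej}\quad\text{on }\Gr^P_j\rH^*(M),\qquad 0\le j\le 2d. \]
In particular $\Car$ is a semisimple automorphism, and $P_j$ is the sum of its eigenspaces for the eigenvalues of absolute value at most $p^j$.
\end{theorem}

Let $M_{\rm B}$ be the complex $G$-character variety of genus $g$ with the generic regular semisimple local monodromies $\exp(2\pi i\theta_x)$, $x\in D$. Let $E(u)$ be its $E$-polynomial. For adjoint $G$, this is the counting polynomial studied in \cite{KNWG}. Su has proved the $P=W$ conjecture for these varieties \cite{Su}. Together with his theorem, Theorem \ref{th:main} gives the following.

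\begin{cor}\label{c:count}
Suppose moreover that $(X,D)$ is defined over $\mathbb F_q$. Then $\Car$ commutes with the geometric Frobenius $\Frob$. For $r\ge0$ and $b$ divisible by $e$, the alternating traces satisfy
\[ \Tr(\Frob^r\Car^b,\rH^*(M))=\sum_jp^{bj}\,\Tr(\Frob^r,\Gr^P_j\rH^*(M)). \]
For $b=0$ and $r>0$, this is the groupoid cardinality of $\cN(\mathbb F_{q^r})$. For $r=0$ we have
\[ \Tr(\Car^b,\rH^*(M))=E(p^b). \]
\end{cor}

\begin{remark}
The closest earlier work is by de Cataldo, Maulik, Shen and Zhang \cite{dCMSZ}. They use nonabelian Hodge theory in characteristic $p$ to compare moduli of stable $\mathrm{GL}_r$-Higgs bundles of degrees $m$ and $pm$. Their isomorphism preserves perverse filtrations and rescales the tautological classes.

For $\mathrm{GL}_r$ these classes generate the cohomology, and their perversities are known by the $P=W$ theorem \cite{MS,HMMS}. The analogue of Theorem \ref{th:main} can therefore be read off in that case. Our argument computes the eigenvalues directly, for every $G$ and including the endoscopic summands. It uses neither generators of the cohomology nor $P=W$.
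\end{remark}

\begin{remark}
Our results fall short of the main problem left open by \cite{JY}, which is to find the Betti numbers of $M$ for general $G$. Also, the lower bound on $p$ is not explicit, and we do not interpret the mixed traces in Corollary \ref{c:count} as cardinalities.
\end{remark}

\subsection{Other results}
Let $\rH^*_{(j)}\subset\rH^*(M)$ be the eigenspace of $\Car^e$ for $p^{ej}$.

\begin{cor}\label{c:ring}
The decomposition $\rH^*(M)=\bigoplus_j\rH^*_{(j)}$ is a ring grading which splits the perverse filtration. For any class in $\rH^{2j}(BG)$, all K\"unneth components of its value on the universal bundle over $M\times X$ lie in $\rH^*_{(j)}$.
\end{cor}

The multiplicativity of the perverse filtration of $M$ also follows from \cite{Su}; the proof here is independent of that paper. Our method applies to individual Hitchin fibers as well, where no character variety is available.

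\begin{theorem}\label{th:fiber}
Let $p$ be as above. Let $M_a$ be any fiber of the Hitchin fibration for $\omega_X(D)$ whose residues are generic in the sense of Definition \ref{d:gen}. Then the perverse filtration of $\rH^*(M_a)$ is split by a ring grading.
\end{theorem}

There is no condition on the singularities of the cameral curve. For compactified Jacobians of integral locally planar curves, the multiplicativity of the filtration was proved by Maulik, Shen and Yin \cite{MSY} using Fourier transforms.

\subsection{Sketch of proof of the main result}
\sss{} On a smooth Hitchin fiber, the Cartier operator is Verschiebung composed with Frobenius. It is therefore multiplication by $p$, and acts on $\rH^j$ by $p^j$. In general multiplication by $p$ does not extend to singular fibers. The family of $\hbar$-connections serves as a substitute. We use it to lift $\Gr^P\Car$ to an automorphism $c$ of the perverse cohomology sheaves of the Hitchin map, for all residues at once. This reduces the theorem to generic residues.

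\sss{} For generic residues, Ng\^o's support theorem says that each summand is generated, under the homology of the Picard stack, by a line in the top cohomology of a fiber. The operator $c$ is semilinear for this action. So each such line carries one unknown eigenvalue.

It would be hard to compute this eigenvalue from the degeneration of irreducible components (see Example \ref{ex}). Instead, Poincar\'e duality determines the product of the eigenvalues on two dual lines, and the Chevalley involution shows that the two are equal.

\subsection{Convention}
\sss{} Sheaves have coefficients in $\Ql$, and we trivialize Tate twists over $k$. Throughout, $p$ exceeds a constant depending on $(G,g,n,\ell)$. In particular $p>\#W$.

\sss{} Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup, and let $\fc=\fg/\!/G$. Put $L=\omega_X(D)$; its fibers along $D$ are trivialized by the residue.

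A prime denotes Frobenius twist over $k$. We write $F:X\to X'$ for the relative Frobenius of $X$, and $\Fr$ for that of any other $k$-stack. The $p$-operation of a Lie algebra is $v\mapsto v^{[p]}$.

\section{Parabolic connections}

\subsection{The moduli stacks}
Let $\fa=\ft^D$ and $S=\mathbb A^1\times\fa$. A \emph{parabolic connection of type} $(\hbar,\mu)\in S$ consists of:
\begin{itemize}
\item a $G$-bundle $E$ on $X$;
\item an $\hbar$-connection $\nabla$ on $E$ with simple poles along $D$;
\item a Borel reduction of $E_x$ for each $x\in D$, such that the residue of $\nabla$ lies in the Borel subalgebra and has image $\mu_x\in\ft$.
\end{itemize}

\begin{defn}\label{d:gen}
A tuple $\mu$ is \emph{generic} if every $\mu_x$ is regular, and $\sum_x\langle\varpi,w_x\mu_x\rangle\ne0$ for every fundamental weight $\varpi$ and every $(w_x)\in W^D$.
\end{defn}

\sss{Stability} Fix a generic tuple $\theta$ of dominant rational coweights. Consider a $\nabla$-invariant reduction of $E$ to the maximal parabolic subgroup attached to $\varpi$. It has a degree with respect to $\varpi$, and relative positions $w_x$ with the Borel reductions. We call the parabolic connection \emph{stable} if, for all such reductions, the pair
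\[ \Big(\deg,\ \sum_x\langle\varpi,w_x\theta_x\rangle\Big) \]
is negative in the lexicographic order. This is the usual parabolic stability once $\theta$ is scaled to be small.

Let $\cM\to S$ be the stack of stable parabolic connections. Then $M=\cM_{(0,0)}$ and $M_{\rm dR}=\cM_{(1,0)}$.

\sss{Hitchin maps} Let $A$ be the Hitchin base for $L$, and $\cA=A\times_{\fc^D}\fa$. The Hitchin map is $h:\cM_{\hbar=0}\to\cA$.

The $p$-curvature $\psi(\xi)=\nabla_\xi^p-\hbar^{p-1}\nabla_{\xi^{[p]}}$ is a horizontal Higgs field with values in $F^*L'$. Its characteristic is $F^*a'$ for a point $a'\in A'$. Its value at $x\in D$ lies in the Borel subalgebra, and its image in $\ft$ is the $x$-component of
\[ \nu(\hbar,\mu)=\mu^{[p]}-\hbar^{p-1}\mu. \]
Put
\[ \tA=\cA'\times_{\fa,\nu}S,\qquad \cM^\flat=\cM'_{\hbar=0}\times_{\fa,\nu}S. \]
The $p$-curvature and the Hitchin map of $X'$ give morphisms
\[ f:\cM\to\tA,\qquad f^\flat:\cM^\flat\to\tA. \]
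At $\hbar=0$, the map $f$ is $h$ followed by a universal homeomorphism. Moreover, relative Frobenius gives a morphism $\Fr:\cM_{\hbar=0}\to\cM^\flat_{\hbar=0}$ over $\tA$.

The following properties are established in the Appendix.

\begin{prop}\label{p:geom}\leavevmode
\begin{enumerate}
\item $\cM$ is a separated Deligne--Mumford stack of finite type, smooth of relative dimension $2d$ over $S$.
\item The direct image of $\Ql$ along $\cM\to S$ has constant cohomology sheaves, and commutes with base change.
\item The maps $h$, $f$ and $f^\flat$ are proper, and projective on coarse spaces.
\item The dimensions of the spaces $\Gr^P_j\rH^i(M)$ are those for some complex pointed curve of type $(g,n)$.
\end{enumerate}
\end{prop}

Let $S^\heartsuit\subset S$ be the open set where $\nu$ is generic, and $S^\circ\subset S^\heartsuit$ the locus $\hbar\ne0$. An invariant maximal parabolic reduction forces $\sum_x\langle\varpi,w_x\mu_x\rangle\in\hbar\mathbb F_p$, by the residue theorem. The same sum for $\nu$ then vanishes. Hence stability is automatic over $S^\heartsuit$, for both $\cM$ and $\cM^\flat$.

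\subsection{Regular centralizers}
Let $J\to\fc$ be the regular centralizer \cite[\S2.1]{Ngo}. Let $\varphi$ be a Higgs field on $E$, with values in any line bundle and with characteristic $a$. We use three standard facts.
\begin{itemize}
\item There is a canonical homomorphism $\iota_\varphi:J_a\to\Aut(E,\varphi)$.
\item There is a tautological twisted section $\tau_a$ of $\Lie J_a$, which $\iota_\varphi$ sends to $\varphi$ \cite[\S2]{CZ}.
\item If $\varphi(x)$ lies in a Borel subalgebra, then $\iota_\varphi$ maps $J_{a,x}$ into that Borel subgroup. The induced map to $T$ depends only on the image of $\varphi(x)$ in $\ft$ \cite[\S2.4]{Ngo}.
\end{itemize}
Let $\cP_a$ be the Picard stack of $J_a$-torsors. It acts by twisting on Higgs bundles with characteristic $a$, and on their compatible Borel reductions.

Put $J^p=F^*J'_{a'}$, with its canonical connection. For an $\hbar$-connection over $a'$, the map $\iota_\psi:J^p\to\Aut(E)$ is horizontal, because $\psi$ is horizontal and $\iota$ is functorial. So the connection can be twisted by any $J^p$-torsor with $\hbar$-connection. Residues add under this operation. By Jacobson's formula and the commutativity of $J^p$, so do $p$-curvatures. In particular, twisting by Frobenius pullbacks defines an action of $\cP'$ on $\cM$ over $S^\heartsuit$.

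\begin{lemma}\label{l:V}
Let $a\in A(k)$ and $a'=\Fr(a)$. There is a homomorphism $V:\cP'_{a'}\to\cP_a$ with $V\circ\Fr=[p]$, through which $\cP'_{a'}$ acts on Higgs bundles of characteristic $a$.
\end{lemma}
\begin{proof}
The group $J^p$ is the pullback of $J_a$ under the absolute Frobenius of $X$. Let $u:J_a\to J^p$ be the relative Frobenius over $X$, and $v:J^p\to J_a$ the Verschiebung. Then $vu=p$ and $uv=p$.

We have $\iota_{\varphi^{[p]}}=\iota_\varphi\circ v$. Indeed, this is an identity of morphisms on the smooth scheme $\fg\times_\fc J$, so it can be checked over regular $\varphi\in\ft$. There $v$ is the identity of $T$.

Thus the action is through $V=v_*F^*$. The absolute Frobenius pullback of a $J_a$-torsor is its pushout along $u$. Hence $F^*\circ\Fr=u_*$, and $V\circ\Fr=[p]$.
\end{proof}

\subsection{Hitchin fibers with generic residues}\label{ss:Ngo}
Fix a generic $\mu$. The Borel reductions are then determined by the Higgs field. So the fibers $M_a$ of $h:\cM_{(0,\mu)}\to\cA_\mu$ are ordinary Hitchin fibers. Put $\pi_a=\pi_0(\cP_a)$.

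\begin{lemma}\label{l:pi0}
For $a\in\cA_\mu$, the group $\pi_a$ is finite and killed by $\#W$. The map $F^*:\pi_0(\cP'_{a'})\to\pi_0(\Bun_{J^p})$ is bijective.
\end{lemma}
\begin{proof}
Let $W_a\subset W$ be the monodromy group of the cameral cover. Both $\pi_a$ and $\pi_0(\Bun_{J^p})$ are quotients of the coinvariants $X_*(T)_{W_a}$ \cite[\S4.10]{Ngo}.

Suppose $W_a$ fixes a nonzero rational coweight. Then it fixes a conjugate of a fundamental weight. Evaluating that weight on the eigenvalues of the Higgs field gives a logarithmic form on $X$. Its residues sum to zero, contrary to genericity.

So the norm element of $W_a$ kills $X_*(T)$, and $\#W$ kills the coinvariants. Multiplication by $p$ is therefore bijective on both component groups. Hence $u_*=F^*\circ\Fr$ is bijective on them.
\end{proof}

Put $Q^j={}^p\mathcal H^{j+d}(h_*\Ql)$ on $\cA_\mu$. These are semisimple perverse sheaves, and $Q^j$ is Verdier dual to $Q^{2d-j}$. Let $Z$ be the support of a simple summand, $\delta$ its codimension, and $a\in Z$ a general point. The part of $Q^j$ with support $Z$ is the intermediate extension of a local system. Let $\cL^j$ be the fiber of this local system at $a$, and $\cL=\bigoplus_j\cL^j$. The space $\cL^j$ contributes to $\rH^{j+\delta}(M_a)$.

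Cap product with $\rH_1(\cP_a^0)$ lowers the perverse filtration of $\rH^*(M_a)$ by one. Its diagonal component for the decomposition by supports gives maps $\cL^j\to\cL^{j-1}$.

\begin{theorem}[Ng\^o]\label{th:Ngo}\leavevmode
\begin{enumerate}
\item Every $M_a$ has pure dimension $d$, and $\pi_a$ permutes its irreducible components simply transitively.
\item The module $\cL$ lies in degrees $\delta\le j\le 2d-\delta$. It is generated under $\rH_1(\cP^0_a)$ by $\cL^{2d-\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \cite[\S\S4.3, 4.16]{Ngo}. It rests on the product formula and on the density of the regular locus in affine Springer fibers, which do not depend on the degree of $L$.

For (2), let $\delta_a$ be the dimension of the affine part of $\cP_a^0$. The action has affine stabilizers and a polarizable Tate module \cite[\S\S4.12, 4.15]{Ngo}. By Ng\^o's freeness theorem \cite[\S7.4]{Ngo}, $\cL$ is free over the homology of the abelian quotient of $\cP_a^0$. That quotient has dimension $d-\delta_a$.

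Since $\dim M_a=d$, we have $\cL^j=0$ for $j>2d-\delta$. By duality, $\cL^j=0$ for $j<\delta$. Freeness now gives $\delta\le\delta_a$. The opposite inequality is proved in \S\ref{a:delta}. So the range of degrees has exactly the length of the exterior algebra, and all generators lie in the top degree.
\end{proof}

\section{The Cartier transform}

This section adapts the construction of Chen and Zhu \cite{CZ} to parabolic connections. On nilpotent objects it is the transform of Ogus and Vologodsky \cite{OV}, in the form given in \cite{LSZ}. We assume $\hbar\neq0$ throughout.

\subsection{Harmonic bundles}
\begin{defn}
A \emph{harmonic bundle} over $(a',\nu,\hbar)\in\cA'\times\Gm$ is a $J^p$-torsor with a logarithmic $\hbar$-connection whose $p$-curvature is $F^*\tau_{a'}$.
\end{defn}

Let $\cH$ be the stack of harmonic bundles. The residue $\rho_x\in\Lie J^p_x$ of a harmonic bundle satisfies
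\begin{equation}\label{AS}
\rho_x^{[p]}-\hbar^{p-1}\rho_x=\tau_{a'}(x).
\end{equation}
Let $\mu_x$ be the image of $\rho_x$ under the map to $\ft$ determined by $\nu_x$. Then $\nu=\nu(\hbar,\mu)$, so we obtain a morphism $\cH\to\tA$.

Let $\cH^0\subset\cH$ be the open substack where the underlying torsor lies in the neutral component of $\Bun_{J^p}$.

\begin{prop}\label{p:H}
The map $\cH\to\tA$ is smooth. Over $S^\circ$, the map $\cH^0\to\tA$ is surjective with connected geometric fibers.
\end{prop}
\begin{proof}
The solutions of \eqref{AS} form an \'etale scheme $R$ over $\cA'\times\Gm$. The map $R\to\tA$ is \'etale. It is an isomorphism over $S^\circ$, where $\Lie J^p_x=\ft$.

Fix a point of $R$ with values in any test scheme. We claim that the local harmonic bundles with these residues form a $J'_{a'}$-gerbe on $X'$.

Choose a local coordinate $z$ such that $dz/z$ generates $L$. For a section $\rho$ of $\Lie J'_{a'}$, the connection $\hbar d+F^*\rho\,dz/z$ has $p$-curvature
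\[ F^*\big((\rho^{[p]}-\hbar^{p-1}\rho)\,dz'/z'\big). \]
Equating this with $F^*\tau_{a'}$ is an \'etale equation for $\rho$. So local objects with the prescribed residues exist.

Two local objects differ by a connection with no poles and zero $p$-curvature. By Cartier descent, this is the pullback of a $J'_{a'}$-torsor. The claim follows.

Thus $\cH\to R$ is the stack of sections of a gerbe banded by a smooth affine group scheme. It is smooth because $\rH^2(X',\Lie J'_{a'})=0$.

Over $S^\circ$, the group $J'_{a'}$ is generically a torus. The function field of $X'$ and its henselizations are $C_1$ fields, so tori over them have no higher cohomology. The localization sequence gives $\rH^2(X',J'_{a'})=0$. Hence the fibers of $\cH$ there are $\cP'_{a'}$-torsors. By Lemma \ref{l:pi0}, exactly one component of each fiber lies in $\cH^0$.
\end{proof}

\subsection{The transform}
\begin{prop}\label{p:transform}
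After pullback along $\cH\to\tA$, the stack of all parabolic connections on $X$ is isomorphic to the stack of all parabolic Higgs bundles on $X'$. The isomorphism is $\cP'$-equivariant.
\end{prop}
\begin{proof}
Given a harmonic bundle $\eta$ and a Higgs bundle $(E',\varphi')$, twist $(F^*E',\hbar\nabla^{\rm can})$ by $\eta$. The result has $p$-curvature $F^*\varphi'$ and residues $\iota(\rho_x)$. It inherits the Borel reductions, and has type $(\hbar,\mu)$.

Conversely, twist a parabolic connection by $\eta^{-1}$ through $\iota_\psi$. The result has zero $p$-curvature. So each of its residues $r$ satisfies $r^{[p]}=\hbar^{p-1}r$. Also, $r$ lies in the Borel subalgebra and has zero image in $\ft$. The $p$-operation vanishes on the nilpotent radical, so $r=0$.

Cartier descent now gives a bundle $E'$ on $X'$. The horizontal field $\psi$ descends to a Higgs field $\varphi'$, and the Borel reductions descend as well. The two constructions work in families, are mutually inverse, and commute with twisting by $\cP'$.
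\end{proof}

\subsection{Definition of the Cartier operator}\label{ss:defC}
Take $a'=0$ and $\hbar=1$. Exponentiating multiples of $\tau_0$ gives a homomorphism from the vector group $L'^{-1}$ to $J'_0$.

Consider the $F^*L'^{-1}$-torsors with a logarithmic connection whose $p$-curvature is the unit section of $F^*(L'^{-1}\otimes L')$. The proof of Proposition \ref{p:H} applies to them, and here the residue equation has a unique solution. So they form a torsor under the vector space $\rH^1(X',L'^{-1})$.

Choose one, and let $\eta_0$ be its pushout to $J^p$. It is a point of $\cH^0$ over $(a',\hbar,\mu)=(0,1,0)$.

\begin{lemma}\label{l:stab}
There is an open neighborhood $\cU\subset\cH^0$ of $\eta_0$ over which the transform identifies $\cM$ with $\cM^\flat$.
\end{lemma}
\begin{proof}
At $\eta_0$, the twisting is by exponentials of multiples of the nilpotent field $F^*\varphi'$. These preserve the pullback of any $\varphi'$-invariant parabolic reduction, and are killed by all characters of the parabolic. We thus obtain a $\nabla$-invariant reduction with the same relative positions and $p$ times the degree.

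Conversely, a $\nabla$-invariant reduction is preserved by $\psi$. So it can be untwisted and descended. Hence the two stability conditions agree at $\eta_0$.

Over $\cH$, the stable objects on either side whose transforms are unstable form a closed substack. By properness, its image in $\cH$ is closed. We remove these two images.
\end{proof}

The fiber at $\eta_0$ is an isomorphism $\cN_{\rm dR}\cong\cN'$. Its effect on cohomology is independent of $\eta_0$, since the space of choices is connected.

The first identification in \eqref{defC} is given by Proposition \ref{p:geom}(2). The last comes from the properness of $h$ and the contracting action of $\Gm$ on $\cA_0$. This completes the definition of $\Car$.

\section{The Cartier operator on perverse sheaves}

\subsection{Extension to $\hbar=0$}
Put $s=\dim S$ and
\[ K^j={}^p\mathcal H^{j+d+s}(f_*\Ql)[-s],\qquad
K^{\flat j}={}^p\mathcal H^{j+d+s}(f^\flat_*\Ql)[-s]. \]
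Both stacks are smooth over $S$ and proper over $\tA$. So the two direct images are universally locally acyclic over $S$.

By the decomposition theorem \cite{BBD}, the $K^j$ and $K^{\flat j}$ are semisimple, and their shifts are direct summands of these direct images. Therefore all their simple summands are universally locally acyclic over $S$. We record three consequences.
\begin{enumerate}
\item They restrict to the corresponding perverse cohomology sheaves on every fiber over $S$. In particular, $K^j$ restricts to $Q^j$ at $(0,\mu)$.
\item The support of each simple summand dominates $S$. So morphisms between these sheaves over $S^\circ$ extend uniquely over $S$. The same holds after smooth pullback.
\item Their direct images on $S$ have constant cohomology sheaves and commute with base change, by Proposition \ref{p:geom}(2).
\end{enumerate}

\begin{prop}\label{p:gamma}
There are unique isomorphisms $\gamma:K^j\to K^{\flat j}$ on $\tA$ whose pullbacks to $\cH^0|_{S^\circ}$ are induced by the transform. They respect the Verdier duality pairings. Their pullbacks to $\cU$ are also induced by the transform.
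\end{prop}
\begin{proof}
Pullback along a smooth surjection with connected fibers is fully faithful on perverse sheaves \cite[4.2.5]{BBD}. So Propositions \ref{p:H} and \ref{p:transform} define $\gamma$ over $S^\circ$. It respects duality there, since after smooth pullback it comes from an isomorphism of stacks. By (2), both $\gamma$ and its inverse extend over $S$. The remaining assertions follow from the uniqueness in (2).
\end{proof}

\begin{defn}
Let $c=\Fr^*\circ\gamma$, an automorphism of $K^j|_{\hbar=0}$.
\end{defn}

\begin{lemma}\label{l:reduce}
The operator $\Car$ preserves $P$, and $\Gr^P\Car$ is induced by $c$ at $\mu=0$. If $c^e=p^{ej}$ on $Q^j$ for one generic $\mu$, then $\Car^e=p^{ej}$ on $\Gr^P_j\rH^*(M)$.
\end{lemma}
\begin{proof}
Filter $\rH^*(\cN_{\rm dR})$ and $\rH^*(\cN')$ by the stalks of the perverse truncations. The first map in \eqref{defC} is a filtered isomorphism by (3). The transform is one by Lemma \ref{l:stab}, and its associated graded is a stalk of $\gamma$. The last map is one because the perverse cohomology sheaves of $h$ are $\Gm$-equivariant. Restriction and $\Fr^*$ are filtered too. So $\Car$ preserves $P$.

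Let $\alpha\in\Gr^P_j\rH^*(M)$. By (3), it extends to a class $\tilde\alpha$ in the cohomology of $K^j$ over the line $\mu=0$ in $S$. Then $\Car(\alpha)$ is obtained by restricting $\gamma(\tilde\alpha)$ to the point $(a',\hbar)=(0,1)$ and applying $\Fr^*$.

Over this line, $K^{\flat j}$ is pulled back from $\cA'_0$. So we may restrict to $(a',\hbar)=(0,0)$ instead, and the result is $c(\alpha)$.

Finally, $c$ acts on the direct images of $K^j|_{\hbar=0}$ on $\fa$, which are constant sheaves. An identity that holds on one stalk therefore holds on all of them.
\end{proof}

\subsection{The operator on a fiber}
From now on fix a generic $\mu\in\fa(k)$. Let $a\in\cA_\mu(k)$, and put $a'=\Fr(a)$.

The fiber of $\nu$ through $(0,\mu)$ is finite and flat over the $\hbar$-line. Choose a strictly henselian trait $\Delta$ mapping to it, with closed point $(0,\mu)$ and with $\hbar\ne0$ at the geometric generic point $\bar t$. Lift $\Delta$ to $\tA$ by keeping $a'$ constant.

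Let $Y\to\Delta$ be the pullback of $f$. It is proper, and $\cP'_{a'}$ acts on it. Its special fiber is a nilpotent thickening of $M_a$. A point of $\cH^0$ over $\bar t$ identifies $Y_{\bar t}$ with the base change of $M'_{a'}$. Specialization therefore gives a ring homomorphism
\begin{equation}\label{ca}
c_a:\rH^*(M_a)\to\rH^*(Y_{\bar t})\cong\rH^*(M'_{a'})\xrightarrow{\Fr^*}\rH^*(M_a).
\end{equation}
It preserves the perverse filtration. The sheaves $K^{\flat j}$ are constant on $\Delta$, and $\gamma$ commutes with specialization. Hence $\Gr^Pc_a$ is the stalk of $c$ at $a$.

\begin{prop}\label{p:three}\leavevmode
\begin{enumerate}
\item For $\alpha\in\rH^*(M_a)$, $\xi\in\rH_1(\cP^0_a)$ and $z\in\pi_a$, we have
\[ c_a(\xi\cap\alpha)=p^{-1}\,\xi\cap c_a(\alpha),\qquad c_a\circ(z^p)^*=z^*\circ c_a. \]
\item The automorphism $c$ multiplies the pairing between $Q^j$ and $Q^{2d-j}$ by $p^{2d}$.
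\item There is an automorphism $\sigma$ of $\cM_{(0,\mu)}$ over $\cA_\mu$ which commutes with $c$ and intertwines the action of $\cP$ with its inverse.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The first two maps in \eqref{ca} are compatible with the action of $\cP'_{a'}$. On $M_a$, this action is through $V$. The morphism $\Fr:M_a\to M'_{a'}$ is equivariant for $\Fr:\cP_a\to\cP'_{a'}$. Hence
\[ c_a\big((V\Fr)_*\xi\cap\alpha\big)=\xi\cap c_a(\alpha),\qquad
c_a\circ(V\Fr z)^*=z^*\circ c_a. \]
Now apply Lemma \ref{l:V}.

(2) By local acyclicity, the pairings over $S$ restrict to the pairings on each fiber. So $\gamma$ respects the latter. The relative Frobenius of the smooth stack $\cM_{(0,\mu)}$ has degree $p^{2d}$.

(3) Let $w_0\in W$ be the longest element. Over $S^\heartsuit$ we have three kinds of symmetries of $\cM$ and $\cM^\flat$:
\begin{itemize}
\item multiplication of the connection, or of the Higgs field, by $-1$;
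\item the pinned automorphism of $G$ which acts on $T$ by $-w_0$;
\item the action of $W^D$ which changes the Borel subalgebras containing the residues.
\end{itemize}
The last action is defined because the residues are regular semisimple.

The first two symmetries carry harmonic bundles to harmonic bundles and preserve neutral components. The third leaves the harmonic bundle unchanged. All three commute with the transform and with Frobenius. By the uniqueness in Proposition \ref{p:gamma}, they commute with $c$.

Let $\sigma$ be the composite of the first two and of $(w_0)_{x\in D}$. It acts on $S^\heartsuit$ by $(\hbar,\mu)\mapsto(-\hbar,\mu)$, and it fixes $a$.

We compute its effect on $J$ at a regular $\varphi\in\ft$. It sends $\varphi$ to $w_0\varphi$, and acts on the centralizer $T$ by $-w_0$. The canonical identification between the centralizers of $w_0\varphi$ and $\varphi$ is conjugation by $w_0$. So $\sigma$ acts on $J$ by inversion.
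\end{proof}

\section{Eigenvalues of the Cartier operator}

\subsection{Generic residues}
\begin{theorem}\label{th:sheaf}
For generic $\mu$, we have $c^e=p^{ej}$ on $Q^j$.
\end{theorem}
\begin{proof}
An automorphism of a semisimple perverse sheaf preserves the decomposition by supports. On each part, it is determined by its action on the fiber of the local system at a general point. It therefore suffices to treat the spaces $\cL^j$ of \S\ref{ss:Ngo}.

Every element of $\cP_a$ extends to an \'etale local section of $\cP$. So the action of $\pi_a$ preserves $\cL^j$ and the duality pairing. Write $\cL=\bigoplus_\kappa\cL_\kappa$, where $\kappa$ runs over the characters of $\pi_a$. Cap product preserves this decomposition.

Put $m=e/2$, so that $p^m\equiv1\pmod{\#W}$. By Lemma \ref{l:pi0} and Proposition \ref{p:three}(1), the operator $c_a^m$ commutes with $\pi_a$.

By Theorem \ref{th:Ngo}(1), $\Gr^P\rH^{2d}(M_a)$ is the regular representation of $\pi_a$. So $c^m$ acts on its $\kappa$-line by a scalar $\lambda_\kappa$. The automorphism $\sigma$ exchanges the lines for $\kappa$ and $\kappa^{-1}$, and commutes with $c$. Hence
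\begin{equation}\label{equal}
\lambda_\kappa=\lambda_{\kappa^{-1}}.
\end{equation}

Suppose $\cL_\kappa\ne0$. By Theorem \ref{th:Ngo}(2), it is generated by $\cL_\kappa^{2d-\delta}$, which must be the $\kappa$-line above. By Proposition \ref{p:three}(1), each cap product divides the eigenvalue of $c^m$ by $p^m$. So
\begin{equation}\label{scalar}
c^m=\lambda_\kappa\,p^{-m(2d-\delta-j)}\quad\text{on }\cL^j_\kappa.
\end{equation}

The space $\cL^j_\kappa$ is paired perfectly with $\cL^{2d-j}_{\kappa^{-1}}$. Proposition \ref{p:three}(2) and \eqref{scalar} give
\[ \lambda_\kappa\lambda_{\kappa^{-1}}\,p^{-m(2d-2\delta)}=p^{2dm}. \]
Together with \eqref{equal}, this shows $\lambda_\kappa=\pm p^{m(2d-\delta)}$. By \eqref{scalar}, $c^m=\pm p^{mj}$ on $\cL^j_\kappa$. Squaring finishes the proof.
\end{proof}

\begin{exam}\label{ex}
Suppose $d=1$, and let $a$ be a point where the fiber has two components, exchanged by $\pi_a$, while nearby fibers are irreducible. The nontrivial character of $\pi_a$ gives a summand supported at $a$. The proof, which here works with $m=1$, shows that the eigenvalues of $c_a$ on $\rH^2(M_a)$ have absolute values $p^2$ and $p$.

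So $c_a$ is not a multiple of a permutation matrix. As $\hbar\to0$, each component of the fiber of connections degenerates onto both components of the Hitchin fiber.
\end{exam}

\subsection{Proofs of the results in the introduction}
\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertion follows from Lemma \ref{l:reduce} and Theorem \ref{th:sheaf}. It shows that $\Car$ is killed by $\prod_j(\Car^e-p^{ej})$. This polynomial has simple nonzero roots, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fiber}]
The ring homomorphism $c_a^e$ acts by $p^{ej}$ on $\Gr^P_j\rH^*(M_a)$. Its eigenspaces form the required grading.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ring}]
The first statement holds because $\Car$ is a ring homomorphism.

The universal bundle on $\cN_{\rm dR}\times X$ is the twist of $(1\times F)^*E'$ by a torsor under a vector group. Scaling that torsor to zero shows that the twist does not change characteristic classes.

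The pullback of $(1\times F)^*E'$ by $\Fr\times1$ is the absolute Frobenius pullback of the universal bundle on $\cN\times X$. This operation multiplies a class from $\rH^{2j}(BG)$ by $p^j$. So $\Car$ acts by $p^j$ on each K\"unneth component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
The operator $\Car$ is canonical, so it commutes with the Galois action. The first formula follows from Theorem \ref{th:main}. The case $b=0$ is the Lefschetz trace formula for the proper stack $\cN$.

Su's theorem \cite[Theorem A and Corollary B]{Su} applies to complex curves and generic semisimple local monodromies. It states that nonabelian Hodge theory identifies $P_j\rH^i$ with $W_{2j}\rH^i(M_{\rm B})=W_{2j+1}\rH^i(M_{\rm B})$. With Proposition \ref{p:geom}(4) and Poincar\'e duality, this gives
\[ E(u)=\sum_{i,j}(-1)^i\dim\Gr^P_j\rH^i(M)\,u^{2d-j}. \]
Relative hard Lefschetz exchanges $j$ with $2d-j$ and preserves the parity of $i$. So we may replace $u^{2d-j}$ by $u^j$. Now set $u=p^b$.
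\end{proof}

\appendix
\section{Properties of the moduli stacks}

We prove Proposition \ref{p:geom}, and the inequality used in Theorem \ref{th:Ngo}. Choose a smooth scheme $\mathcal B$ of finite type over $\mathbb Z$ with a smooth surjection to $\mathcal M_{g,n}$, and work in families over it. A constructible condition that holds at all points of characteristic zero holds at all points of large characteristic.

\subsection{Moduli spaces and properness}
We use \cite[Theorems 1 and 2]{HZ}, valid in characteristic zero and in large characteristic. They provide the following.
\begin{itemize}
\item Semistable logarithmic $\hbar$-connections on $G$-bundles have a quasi-projective adequate moduli space.
\item They satisfy semistable reduction.
\item In characteristic $p$, the $p$-curvature map from this space to $A'\times\mathbb A^1$ is proper.
\end{itemize}

The stack of compatible Borel reductions is projective over the semistable stack, and $\theta$ gives a relatively ample line bundle on it. Filtrations within the semistable stack are invariant parabolic reductions of degree zero. So the Hilbert--Mumford criterion for this line bundle is our lexicographic condition.

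As $\theta$ is generic, no point is strictly semistable. Relative GIT therefore shows that $\cM$ is separated with finite stabilizers, and that its coarse space is projective over the moduli space of \cite{HZ}. This proves (3).

In characteristic zero the stabilizers are reduced. The deformation complex at fixed $(\hbar,\mu)$ is self-dual under Serre duality. Its $\rH^0$ vanishes, hence so does its $\rH^2$. Riemann--Roch gives $\dim\rH^1=2d$. Spreading out proves (1).

\subsection{Constancy of cohomology}
In characteristic zero, pull back $\cM$ along $S\times\mathbb A^1\to S$, $(y,u)\mapsto uy$. Let $\Gm$ scale the connection and $u$, while fixing $y$.

All limits at zero exist on the coarse space, by semistable reduction. The points with a limit at infinity have $u=0$ and lie in the nilpotent cone. In particular, the fixed locus is proper over $\mathcal B\times S$.

By \cite[Theorem 11.2]{Sim}, removing these points and dividing by $\Gm$ gives a proper family over $\mathcal B\times S$. As a quotient stack it is smooth. It contains $\cM$ as the complement of the relatively smooth divisor $u=0$.

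This compactification spreads out to large characteristic. Hence the direct images of $\Ql$ are lisse and commute with base change. On $S$ they are also equivariant for the contracting action of $\Gm$, so they are constant. This proves (2).

On a dense open subset of any integral subscheme of $\mathcal B$, perverse truncation of $h_*\Ql$ and passage to cohomology commute with taking geometric fibers \cite[\S6.1]{BBD}. By Noetherian induction, the numbers $\dim\Gr^P_j\rH^i(M)$ are constant on the strata of a finite stratification of $\mathcal B$. The strata with no point of characteristic zero lie over finitely many primes. This proves (4).

\subsection{The $\delta$-inequality}\label{a:delta}
Let $\mu$ be generic, and $Z\subset\cA_\mu$ an irreducible subvariety. We show that $\operatorname{codim}Z\ge\delta_a$ for general $a\in Z$. The dimensions of the loci where $\delta_a$ is constant vary constructibly with $(X,D,\mu)$. So we may assume that the characteristic is zero, and use Ng\^o's argument for integrable systems.

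The map $\Lie J\to\fg$ is transpose to the differential of $\fg\to\fc$. Serre duality therefore identifies $\Lie\cP_a$ with $T^*_a\cA_\mu$. Under this identification, the infinitesimal action is transpose to $dh$ for the symplectic form on $\cM_{(0,\mu)}$.

The connected affine part of $\cP_a$ has a fixed point on the proper coarse space of $M_a$. At such a point, $dh$ has corank at least $\delta_a$. So the closed locus in $h^{-1}(Z)$ where this corank inequality holds dominates $Z$. By generic smoothness, the image of $dh$ contains $T_aZ$ at some point of that locus over a general $a$. Hence $\operatorname{codim}Z\ge\delta_a$.

\end{document}
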